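\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Sharp Conditions for Global Solutions of the Navier-Stokes Equation near Beltrami Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

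\begin{abstract}
We prove that a finite energy field $g$ of any amplitude $A$ generates a global smooth solution of the three-dimensional Navier-Stokes equations if $\curl g-g$ is of size $e^{-CA}$ and a scale invariant quantity, which measures the large scale stress of $g$, is below an absolute constant. No rate of spatial decay is required. This extends the large solutions of Lei, Lin and Zhou and gives global localizations of every bounded Beltrami field, including the ABC flows. Both conditions are optimal up to their constants in the following sense. If either constant is relaxed sufficiently, the resulting solutions approximate every smooth solution after rescaling, even when the data have positive helicity and frequencies in a thin shell.
\end{abstract}

\section{Introduction}

It is not known whether smooth finite energy solutions of the unforced 3D Navier-Stokes equations can become singular \cite{Fef}. (Blowup with a smooth force was announced by OpenAI in 2026; see \cite{LR}.) One of the few sources of large global solutions is the structure of helicity. Lei, Lin and Zhou \cite{LLZ} used it to prove global regularity for cut-offs of fields which have positive helicity, have frequencies close to a sphere, and decay like $1/|x|$.

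In this paper we determine how far that mechanism reaches. We give two sufficient conditions for global regularity, and we show that beyond either of them one meets the dynamics of arbitrary data.

With unit viscosity, the equations are
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+\nabla P=\Delta u,\qquad \nabla\cdot u=0,\qquad u(0)=u_0,\qquad x\in\R^3 .
\end{equation}
They are invariant under $u\mapsto\lambda u(\lambda^2t,\lambda x)$, so we normalize the eigenvalue of the curl to be $1$. Let $\cD$ be the space of divergence-free fields in $L^2\cap L^\infty$. Each $u_0\in\cD$ has a unique maximal bounded mild solution. It is in $H^\infty$ for $t>0$, and it is global unless $\|u(t)\|_\infty$ blows up. We write $\|\cdot\|_*$ for the scale invariant norm of $BMO^{-1}$ and $\PP$ for the Leray projector, and we set
$$D=\sqrt{-\Delta},\qquad g_\pm=\tfrac12(g\pm D^{-1}\curl g),\qquad \cN(g)=\|\PP\dv(g\otimes g)\|_* .$$

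\begin{thm}\label{thm-1}
There are absolute constants $C_0,\eps_0>0$ with the following property. Let $A\ge1$, and let $g\in\cD$ satisfy $\|g\|_\infty\le A$ and
\begin{gather}
\|\curl g-g\|_\infty\le e^{-C_0A},\label{c1}\\
\|\curl g-g\|_*+\cN(g)\le\eps_0 .\label{c2}
\end{gather}
Then for every $h_0\in\cD$ with $\|h_0\|_*\le e^{-C_0A}$, the solution of \eqref{NS} with $u_0=g+h_0$ is global, and
\begin{equation}\label{bound}
\sup_{t>0}\sqrt t\,\|u(t)\|_\infty\le C_0A .
\end{equation}
\end{thm}

The exponent in \eqref{c1} is linear in $A$, and $\eps_0$ does not depend on $A$. For data in a thin shell, it is enough to check two Lebesgue norms.

\begin{cor}\label{cor-shell}
There is an absolute constant $C_1$ such that Theorem \ref{thm-1} applies to every $g\in\cD$ satisfying, for some $0<\delta\le\frac12$ and $A\ge1$,
$$g_-=0,\quad \supp\widehat g\subset\{||\xi|-1|\le\delta\},\quad \|g\|_\infty\le A,\quad \|g\|_2\le\delta^{-3/2}e^{-C_1A}.$$
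\end{cor}

Thus $\|g\|_2$ may be as large as $\delta^{-3/2+\gamma}$ while $\|g\|_\infty$ is as large as $C_1^{-1}\gamma\log(1/\delta)$. The next corollary concerns cut-offs of exact Beltrami fields.

\begin{cor}\label{cor-loc}
Let $B$ be bounded with $\curl B=B$, and let $\phi\in H^1\cap W^{2,\infty}$. The datum $\curl(\phi(x/L)B)$ generates a global solution for all large $L$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\|e^{\tau\Delta}(B\otimes B-\frac13|B|^2I)\|_\infty\to0$ as $\tau\to\infty$;
\item[(ii)] $\|B\|_\infty^2\|\nabla(\phi^2)\|_3$ is below an absolute constant.
\end{enumerate}
\end{cor}

Case (i) contains every $B$ that vanishes at infinity. It also contains the ABC flows
$$(a\sin x_3+c\cos x_2,\ b\sin x_1+a\cos x_3,\ c\sin x_2+b\cos x_1)$$
with $a^2=b^2=c^2$. Case (ii) applies to every bounded $B$, with a suitable $\phi\in C_c^\infty$ equal to $1$ on the unit ball; see \eqref{log}.

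\begin{rem}
Theorem \ref{thm-1} contains the global existence theorems of \cite{LLZ}; see the end of Section 3. Du and Zhou \cite{DZ} treated almost Beltrami periodic data of mean zero, with an unspecified threshold depending on their $BMO^{-1}$ norm. Chemin and Gallagher \cite{CG} need no Beltrami structure, but they require a norm of $\PP(e^{t\Delta}u_0\cdot\nabla e^{t\Delta}u_0)$ to be less than $C^{-1}\exp(-C\|u_0\|^4_{\dot B^{-1}_{\infty,2}})$. From that criterion, Ciampa and Luc\`a \cite{CL} obtained the conclusion of Corollary \ref{cor-loc} for $B\in L^q\cap L^\infty$ with $q<\infty$. They left the ABC flows as an open problem, which is raised again in \cite{LP}.
\end{rem}

One would like to drop \eqref{c2}, or to weaken \eqref{c1}, at least for thin shell data of positive helicity. To describe the obstruction, let $\cC\subset\cD$. Denote by $\cR(\cC)$ the closure in $BMO^{-1}$ of the set of fields $\lambda u(t,\lambda\,\cdot)$, where $\lambda>0$, $u$ solves \eqref{NS} with $u_0\in\cC$, and $t$ is a time at which $u$ exists. We call $\cC$ \emph{universal} if $\cD\subset\cR(\cC)$. Let $\cH(A,\delta)$ be the set of $g\in\cD$ with
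$$g_-=0,\quad \supp\widehat g\subset\{||\xi|-1|\le\delta\},\quad \|g\|_\infty\le A,\quad\|\curl g-g\|_\infty\le\delta .$$
For a symmetric matrix $S$, let $\spr S$ be its largest eigenvalue minus its smallest. Brackets $\av{\cdot}$ denote the mean of a periodic function.

\begin{thm}\label{thm-2}
The following classes are universal.
\begin{enumerate}
\item[(a)] For any $\delta_0,\gamma>0$, the class of all $g$ such that $g\in\cH(18,\delta)$ and $\|g\|_2\le\delta^{-3/2-\gamma}$ for some $\delta<\delta_0$.
\item[(b)] For any $A\ge A_0$, the class $\{g\in\cH(A,e^{-c_0A}):\cN(g)\le e^{-c_0A}\}$. Here $A_0,c_0>0$ are absolute constants.
\item[(c)] For any periodic $B$ with $\curl B=B$ and $\spr\av{B\otimes B}\ge160$, and any thresholds $L_0(\phi)$, the class of all $\curl(\phi(x/L)B)$ with $\phi\in C_c^\infty$, $0\le\phi\le1$ and $L\ge L_0(\phi)$.
\end{enumerate}
\end{thm}

We say that $u_0$ \emph{blows up stably} if all data of $\cD$ in a $BMO^{-1}$ neighbourhood of $u_0$ blow up in finite time.

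\begin{cor}\label{cor-univ}
Let $\cC$ be universal. Then $\sup_t\sqrt t\|u(t)\|_\infty$ is unbounded on the global solutions with data in $\cC$. Some datum in $\cC$ blows up stably if and only if some datum in $\cD$ does. If all data in $\cC$ are global, then global data are open and dense in $(\cD,\|\cdot\|_*)$.
\end{cor}

\begin{rem}
In class (a) we have $\cN(g)\lesssim1$, and $\curl g-g$ is as small as we wish in both norms. Hence Theorem \ref{thm-1} is false if $\eps_0$ is replaced by a large absolute constant, and the exponent $3/2$ in Corollary \ref{cor-shell} cannot be raised. By (b), the theorem is false if $C_0$ in \eqref{c1} is replaced by a small constant. In these statements it is \eqref{bound}, and every other bound in terms of $A$, that fails. We do not construct a singularity. We show that global regularity in these classes would imply generic global regularity for all data, which is open. Likewise, (c) applies to large multiples of every ABC flow not covered by Corollary \ref{cor-loc}(i), so the result of \cite{CL} for these flows with arbitrary cut-offs would have the same consequence. The data in (b) have very large energy, and we do not claim that the logarithm is optimal under the energy restriction of Corollary \ref{cor-shell}.
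\end{rem}

\begin{rem}
The transfer from high to low frequencies behind Theorem \ref{thm-2} goes back to Bourgain and Pavlovi\'c \cite{BP}. Its closest predecessor is due to Palasek \cite{Pal}. By repeated squaring along an inverse cascade, he reaches a shear flow of any size from data bounded in $BMO^{-1}(\mathbb T^3)$, and he remarks that general targets should be possible. We use his squaring idea. The representation of data by a stress appears in \cite{CH}, and Beltrami waves were used to generate stresses in \cite{DS}. Our last induction follows the saturation method of control theory \cite{AS}.
\end{rem}

The main idea is to separate two time scales. Up to a time of order $A$ the solution follows $e^{-t}g$, and errors grow by at most $e^{CA}$. By then the waves have died out. They leave behind the field $-\frac12\PP\dv(g\otimes g)$, which is the initial datum for the rest of the evolution. If this field is small, the solution is global. If it is allowed to be large, it can be used to produce any datum. In case (b) it is produced by an instability which amplifies errors by $e^{cA}$.

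The paper is organized as follows. Section 2 collects estimates for the nonlinear term. In Section 3 we prove Theorem \ref{thm-1} and its corollaries. Section 4 studies the large scale limit of oscillating data and proves Theorem \ref{thm-2}(a),(c) and Corollary \ref{cor-univ}. Section 5 proves Theorem \ref{thm-2}(b).

\section{Structure of the Nonlinear Term}

For a matrix field $S$ we write $[S]=-\PP\dv S$, where $(\dv S)_i=\sum_j\partial_jS_{ij}$. Scalar multiples of $I$ do not contribute to $[S]$. Equation \eqref{NS} becomes
$$u=e^{t\Delta}u_0+\cB(u,u),\qquad \cB(f,g)(t)=\int_0^te^{(t-s)\Delta}[f\otimes g]\,ds .$$
Since $g\cdot\nabla g=\frac12\nabla|g|^2-g\times\curl g$, a divergence-free field satisfies
\begin{equation}\label{lamb}
[g\otimes g]=\PP\big(g\times(\curl g-g)\big).
\end{equation}

The norms of Koch and Tataru are
$$\|f\|_{K_T}=\sup_{0<t\le T}\sqrt t\|f(t)\|_\infty+\sup_{x,\ 0<\ell^2\le T}\Big(\ell^{-3}\int_0^{\ell^2}\!\!\int_{|y-x|<\ell}|f|^2dydt\Big)^{1/2}$$
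and $\|f\|_*=\|e^{t\Delta}f\|_{K_\infty}$. We use the following facts from \cite{KT,Lem}. The projector $\PP$ and convolutions with integrable kernels are bounded for $\|\cdot\|_*$, and
\begin{gather}
\|e^{t\Delta}[S]\|_\infty\lesssim t^{-1/2}\|S\|_\infty,\qquad \|[S]\|_*\lesssim\|S\|_\infty,\label{stress}\\
\|f\|_*\lesssim\sup_{x,\ell}\Big(\ell^{-1}\int_{|y-x|<\ell}|f|^2dy\Big)^{1/2}\lesssim\|f\|_3,\label{morrey}\\
\|\cB(f,g)\|_{K_T}+\sup_{t\le T}\|\cB(f,g)(t)\|_*\lesssim\|f\|_{K_T}\|g\|_{K_T}.\label{bil}
\end{gather}
The second part of \eqref{bil} follows from the first: set $f,g$ equal to zero after time $t$, and use that forward time shifts are bounded on $K_\infty$. By \eqref{stress}, $\|\curl f\|_*\lesssim\|f\|_\infty$. Also $\|f\|_*\lesssim\|f\|_\infty$ if $f$ is divergence-free with spectrum in $\{\frac12\le|\xi|\le2\}$, because $f=[-\nabla\Delta^{-1}f]$.

For any $R,\eta>0$ there is $\chi\in C_c^\infty$ with
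\begin{equation}\label{log}
0\le\chi\le1,\qquad \chi=1\ \text{ for }|x|\le R,\qquad \|\nabla(\chi^2)\|_3<\eta .
\end{equation}
Indeed, a fixed smooth step function of $n^{-1}\log|x|$ has gradient $O(n^{-2/3})$ in $L^3$. For such $\chi$ and a constant matrix $S$, \eqref{morrey} gives $\|[\chi^2S]\|_*\lesssim\eta|S|$.

The next lemma is the usual perturbation theory in $BMO^{-1}$; compare \cite{ADT}.

\begin{lem}\label{lem-pert}
There is an absolute constant $c_*>0$ such that the following hold for $u_0\in\cD$.
\begin{enumerate}
\item[(i)] Let $V$ be bounded on $[0,T]\times\R^3$ and continuous into $L^\infty$ for $t>0$. Put $H=e^{t\Delta}u_0+\cB(V,V)-V$. If $\|V\|_{K_T},\|H\|_{K_T}\le c_*$, then $u$ exists on $[0,T]$ and $\|u-V\|_{K_T}\le2\|H\|_{K_T}$. In particular, $\|u_0\|_*\le c_*$ implies that $u$ is global with $\|u\|_{K_\infty}\le2c_*$.
\item[(ii)] Let the solution $w$ with datum $w_0\in\cD$ exist on $[0,T]$, $T>0$. If $\|u_0-w_0\|_*$ is small enough, then $u$ exists on $[0,T]$ and
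$$\|u(T)-w(T)\|_*+\|u(T)-w(T)\|_\infty\le C(w,T)\|u_0-w_0\|_* .$$
\item[(iii)] The global data form an open subset of $(\cD,\|\cdot\|_*)$.
\end{enumerate}
\end{lem}

\begin{proof}
The difference $h=u-V$ solves $h=H+\cB(V,h)+\cB(h,V)+\cB(h,h)$. The norm $\|h\|_{K_t}$ is continuous in $t$ and tends to zero with $t$. So (i) follows from \eqref{bil} by a continuity argument. For (ii), split $[0,T]$ into finitely many intervals on which $w$ is small in the Koch-Tataru norm, and apply (i) and \eqref{bil} on each. For (iii), the energy inequality shows that a global solution $w$ has $\|w(T)\|_3^2\lesssim\|w(T)\|_2\|\nabla w(T)\|_2$ arbitrarily small at some time $T$. Now apply (ii) and (i).
\end{proof}

\section{Constructing Solutions by Perturbation}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Put $\delta=e^{-C_0A}$ and $r=\curl g-g$. We choose $\eps_0$ first and $C_0$ last. Implicit constants depend on neither.

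\emph{Step 1: the approximate solution.} Take $\beta\in C_c^\infty(\frac12,2)$ equal to $1$ near $1$. Let $G=\beta(D)g$ and $\rho=\curl G-G=\beta(D)r$. Since $(1+\Delta)g=-(1+\curl)r$, we have
$$g-G=-\frac{1-\beta(D)}{1-D^2}(1+\curl)\,r .$$
The operator on the right has a smooth symbol of order $-1$, and hence an integrable kernel. Therefore
\begin{equation}\label{G}
\|g-G\|_\infty\lesssim\delta,\quad\|g-G\|_*\lesssim\eps_0,\quad\|G\|_{C^3}\lesssim A,\quad\|\rho\|_{C^3}\lesssim\delta .
\end{equation}
By \eqref{lamb}, for every $\tau>0$,
$$[G\otimes G]=e^{\tau\Delta}[G\otimes G]-\int_0^\tau e^{s\Delta}\PP\dv\nabla(G\times\rho)\,ds .$$
By \eqref{stress} the right side is $O(A^2\tau^{-1/2}+A\delta\tau^{1/2})$ in $L^\infty$. We take $\tau=1/\delta$. The spectrum of $[G\otimes G]$ is bounded, so the same estimate holds for its derivatives. Thus $V=e^{-t}G$ has the residual
$$F=V_t-\Delta V-[V\otimes V]=e^{-t}(1+\curl)\rho-e^{-2t}[G\otimes G],\qquad \|F(t)\|_{C^2}\lesssim A^2\delta^{1/2}e^{-t}.$$

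\emph{Step 2: short times.} Let $h=u-V$ and $t_0=cA^{-2}$, with $c$ so small that $\|V\|_{K_{t_0}}\le c_*$. In Lemma \ref{lem-pert}(i) we have
$$H=e^{t\Delta}(g-G+h_0)-\int_0^te^{(t-s)\Delta}F\,ds,\qquad\|H\|_{K_{t_0}}\lesssim\delta^{1/2}.$$
Hence $\|h\|_{K_{t_0}}\lesssim\delta^{1/2}$. On $[t_0/2,t_0]$ this gives $\|h\|_\infty\lesssim A\delta^{1/2}$ and $\|u\|_\infty\lesssim A$. Parabolic smoothing then gives $\|u(t_0)\|_{C^3}\lesssim A^4$. By interpolation,
\begin{equation}\label{start}
\|h(t_0)\|_{C^{3/2}}\lesssim A^3\delta^{1/4}.
\end{equation}

\emph{Step 3: times of order $A$.} Treating the drift as a perturbation of the heat equation would cost $e^{CA^2}$. We keep it on the left side instead. If $f_t+u\cdot\nabla f-\Delta f=\Phi$, then
\begin{equation}\label{holder}
\|f(t)\|_{C^{1/2}}\le\|f(t_0)\|_{C^{1/2}}+C\int_{t_0}^t\big(\|\Phi\|_{C^{1/2}}+\|\nabla u\|_\infty\|f\|_{C^{1/2}}\big)ds .
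\end{equation}
Indeed, $d(x,y)=f(x+y)-f(x)$ solves
$$d_t+u(x)\cdot\nabla_xd+(u(x+y)-u(x))\cdot\nabla_yd-\Delta_xd=\Phi(x+y)-\Phi(x),$$
and one applies the maximum principle to the components of $f$ and of $|y|^{-1/2}d$.

With $\Omega=\curl h$ and $W=\curl V$, we have
\begin{align*}
\Omega_t+u\cdot\nabla\Omega-\Delta\Omega&=\Omega\cdot\nabla u+W\cdot\nabla h-h\cdot\nabla W-\curl F,\\
(\partial_t-\Delta)e^\Delta h&=e^\Delta[V\otimes h+h\otimes V+h\otimes h]-e^\Delta F .
\end{align*}
Let $m=\|e^\Delta h\|_\infty+\|\Omega\|_{C^{1/2}}$. Since $h-e^\Delta h=(1-e^\Delta)(-\Delta)^{-1}\curl\Omega$, Schauder estimates show that $m$ is comparable to $\|h\|_{C^{3/2}}$. By \eqref{holder} and \eqref{stress},
$$m(t)\le m(t_0)+C\int_{t_0}^t\big((Ae^{-s}+m)\,m+A^2\delta^{1/2}e^{-s}\big)ds .$$
Set $T=A+\log(1/\eps_0)$. By \eqref{start}, Gronwall's inequality and a continuity argument under the assumption $m\le1$, the solution exists up to time $2T$ and
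\begin{equation}\label{m}
m(t)\le e^{CT}\delta^{1/4}\qquad(t_0\le t\le2T),
\end{equation}
provided $C_0$ is large enough in terms of $\eps_0$.

\emph{Step 4: the field left at time $T$.} Write
\begin{align*}
u(T)={}&e^{T\Delta}G+e^{T\Delta}(g-G+h_0)+\int_0^Te^{-2s}e^{(T-s)\Delta}[G\otimes G]\,ds\\
&+\big(\cB(V,h)+\cB(h,V)+\cB(h,h)\big)(T).
\end{align*}
The first term equals $e^{-T}G+\int_0^Te^{-s}e^{(T-s)\Delta}(1+\Delta)G\,ds$ and has spectrum in an annulus. Its norm $\|\cdot\|_*$ is therefore $O(Ae^{-T}+\delta)=O(\eps_0+\delta)$. The second term is $O(\eps_0+\delta)$ by \eqref{G}. The third is $O(\cN(g)+A\delta)$ by \eqref{stress} and \eqref{G}. In the last term, times $s<t_0$ contribute $O(\delta^{1/2})$ by \eqref{bil}. Times $s>t_0$ contribute $O((A+T)\sup m)$ by \eqref{stress}. Altogether,
$$\|u(T)\|_*\le C\eps_0+e^{CT}\delta^{1/4}.$$
Choose $\eps_0$ with $C\eps_0\le c_*/2$, and then $C_0$ so large that the last term is at most $c_*/2$ for all $A\ge1$. By Lemma \ref{lem-pert}(i), $u$ is global. The bound \eqref{bound} follows from Step 2 for $t\le t_0$, from \eqref{m} for $t_0\le t\le2T$, and from the small data bound for $t\ge2T$.
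\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-shell}]
Let $\kappa=\delta^{3/2}\|g\|_2$. Since $g_-=0$, we have $r=\curl g-g=(D-1)g$, so $\|r\|_2\le\delta\|g\|_2$. The shell has volume $O(\delta)$, so $\|r\|_*\lesssim\|r\|_\infty\lesssim\kappa$.

We next use a form of the trace inequality of Agmon and H\"ormander \cite{AH}:
$$\int_{|y-x|<\ell}|r|^2dy\lesssim\ell\delta\|r\|_2^2\le\ell\kappa^2 .$$
To prove it, take a Schwartz function $\chi$ with $|\chi|\ge1$ on the unit ball and $\widehat\chi$ compactly supported. Multiplication by $\chi((\cdot-x)/\ell)$ convolves $\widehat r$ with a kernel of size $O(\ell^3)$ supported in a ball of radius $O(1/\ell)$. Such a ball meets the shell in volume $O(\delta\ell^{-2})$. Schur's test gives the claim.

Now \eqref{lamb} and \eqref{morrey} yield $\cN(g)\lesssim A\kappa$. Since $\kappa\le e^{-C_1A}$, both \eqref{c1} and \eqref{c2} hold if $C_1$ is large.
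\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-loc}]
All derivatives of $B$ are bounded, since $\Delta B=-B$. Let $\phi_L=\phi(\cdot/L)$ and $g=\phi_LB+\nabla\phi_L\times B$. Then $\curl g-g=\curl(\nabla\phi_L\times B)$ is $O(1/L)$ in $L^\infty$ and in $BMO^{-1}$. Moreover $\cN(g)=\|f\|_*+O(1/L)$, where
\begin{equation}\label{f}
f=[\phi_L^2B\otimes B]=-\PP\Phi,\qquad\Phi=\big(B\otimes B-\tfrac12|B|^2I\big)\nabla(\phi_L^2).
\end{equation}
Here we used $\dv(B\otimes B-\frac12|B|^2I)=0$. In case (ii), \eqref{morrey} gives $\|f\|_*\lesssim\|B\|_\infty^2\|\nabla(\phi^2)\|_3$.

In case (i), put $S=B\otimes B-\frac13|B|^2I$, so that $f=[\phi_L^2S]$. We have $f=e^{\tau\Delta}f+\int_0^\tau\PP\dv(\nabla e^{s\Delta}\Phi)\,ds$. By \eqref{stress}, with constants depending on $\phi$ and $B$,
$$\|f\|_*\lesssim\|e^{\tau\Delta}(\phi_L^2S)\|_\infty+\sqrt\tau\|\Phi\|_\infty\lesssim\|e^{\tau\Delta}S\|_\infty+\sqrt\tau/L .$$
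Take $\tau$ large and then $L$ large. In both cases Theorem \ref{thm-1} applies.
\end{proof}

Let us check that the data $u_0=h_0+\chi_Mg$ of \cite{LLZ} are covered. There $\chi_M$ is a standard cut-off at radius $M$, $\|h_0\|_{H^1}\le M^{-1/2}$, and
$$\curl g=Dg,\qquad |g|+|\nabla g|\lesssim\frac A{1+|x|},\qquad\|(D-1)g\|_{C^1}\lesssim\delta A,$$
with $\delta\lesssim M^{-2}$ in their proof. Then $\tilde g=\curl(\chi_Mg)=\chi_Mg+E$, where $E$ is supported in $|x|\le2M$ and $\|E\|_{C^1}\lesssim AM^{-2}$. Hence $\curl\tilde g-\tilde g=\curl E$ is $O(A/M)$ in $L^3\cap L^\infty$. Also $\cN(\tilde g)\lesssim A^2/M$ and $\|u_0-\tilde g\|_3\lesssim M^{-1/2}+A/M$. The local $H^1$ solution is continuous in $L^3$ and lies in $\cD$ for $t>0$. So Theorem \ref{thm-1} applies from a small positive time, as soon as $M\ge e^{C(1+A)}$.

\section{Large Scale Limits of Oscillating Data}

By a \emph{profile} we mean a smooth function $\Phi(y,X)$ which is periodic in $y\in\R^3$ with respect to some lattice and vanishes for large $|X|$. We write $\Phi^\eps(x)=\Phi(x,\eps x)$. If the symbol $m$ is Lipschitz on $\R^3$, then
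\begin{equation}\label{mult}
\big\|m(-i\nabla)\Phi^\eps-(m(-i\nabla_y)\Phi)^\eps\big\|_\infty\le C_\Phi\,\eps\,\mathrm{Lip}(m).
\end{equation}
To see this, expand $\Phi$ in the waves $e^{ik\cdot y+i\xi\cdot X}$. The coefficients decay rapidly, and $|m(k+\eps\xi)-m(k)|\le\eps|\xi|\mathrm{Lip}(m)$.

\begin{lem}\label{lem-two}
Let $\Sigma$ be a matrix valued profile. Suppose that the periodic solution $U(t,y,X)$ of \eqref{NS} with datum $-\PP_y\dv_y\Sigma(\cdot,X)$ is global, is smooth in all variables, and satisfies $|U|\le Ce^{-ct}$. Put
$$R(X)=\av{\Sigma}+\int_0^\infty\av{U\otimes U}\,dt .$$
Let $u^\eps$ solve \eqref{NS} with datum $[\Sigma_\eps]\in\cD$, where
\begin{equation}\label{close}
\|\Sigma_\eps-\Sigma^\eps\|_\infty+\|[\Sigma_\eps]-U(0)^\eps\|_\infty\to0\qquad(\eps\to0).
\end{equation}
Then, for each $T$, the solution $u^\eps$ exists on $[0,T]$ for small $\eps$, and
$$\lim_{T\to\infty}\limsup_{\eps\to0}\big\|\eps^{-1}u^\eps(T,\cdot/\eps)-[R]\big\|_*=0 .$$
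Condition \eqref{close} holds in particular for $\Sigma_\eps=\Sigma^\eps$.
\end{lem}

\begin{proof}
The symbols of $e^{t\Delta}$ and $e^{t\Delta}\PP\dv$ are Lipschitz, uniformly for $0\le t\le T$. The last assertion is therefore \eqref{mult}. Also by \eqref{mult},
$$U^\eps=e^{t\Delta}U(0)^\eps+\cB(U^\eps,U^\eps)+O(\eps)\quad\text{in }L^\infty([0,T]\times\R^3).$$
By \eqref{stress} and Gronwall's inequality with the kernel $(t-s)^{-1/2}$, the solution $u^\eps$ exists on $[0,T]$ for small $\eps$, and $u^\eps-U^\eps\to0$ uniformly there. Now $u^\eps(T)=[S_\eps]$, where
$$S_\eps=e^{T\Delta}\Sigma_\eps+\int_0^Te^{(T-s)\Delta}(u^\eps\otimes u^\eps)\,ds .$$
Using \eqref{mult} again, we get $\|S_\eps-\Xi_T^\eps\|_\infty\to0$, with
$$\Xi_T=e^{T\Delta_y}\Sigma+\int_0^Te^{(T-s)\Delta_y}(U\otimes U)\,ds .$$
The periodic heat flow converges exponentially to the mean, so $\Xi_T\to R$ uniformly as $T\to\infty$. We conclude by \eqref{stress} and scale invariance.
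\end{proof}

Fix a class $\cC$ and write $\cR=\cR(\cC)$. This set is closed and scale invariant. By Lemma \ref{lem-pert}(ii), a solution starting in $\cR\cap\cD$ stays in $\cR$. Hence
\begin{equation}\label{reach}
\text{in Lemma \ref{lem-two}, if $[\Sigma_\eps]\in\cR$ for all small $\eps$, then $[R]\in\cR$.}
\end{equation}
For a unit vector $k$, let $P_k$ be the orthogonal projection onto $k^\perp$.

\begin{lem}\label{lem-shear}
Let $S(z,X)$ be a smooth symmetric matrix field, $2\pi$-periodic in $z\in\R$ and vanishing for large $|X|$. Let $|k|=1$, and suppose that $[S(k\cdot x/\eps,x)]\in\cR$ for all small $\eps$. Then
$$\big[\av S+\tfrac12\av{f\otimes f}\big]\in\cR,\qquad\text{where } f=P_k(S-\av S)k .$$
\end{lem}

\begin{proof}
Take $\Sigma=S(k\cdot y,X)$. The periodic solution is the shear flow $U=-e^{t\partial_z^2}\partial_zf$, evaluated at $z=k\cdot y$. Integration by parts gives $\int_0^\infty\av{U\otimes U}dt=\frac12\av{f\otimes f}$. Apply \eqref{reach}.
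\end{proof}

Let $\Gamma$ be a smooth curve of symmetric matrices on $[0,1]$ with $\Gamma(0)=0$. We call it \emph{admissible} if $[\Gamma\circ s]\in\cR$ for all $s\in C_c^\infty(\R^3;[0,1])$.

\begin{prop}\label{prop-sat}
If some admissible curve has $\spr\Gamma(1)\ge80$, then $\cC$ is universal.
\end{prop}

\begin{proof}
\emph{Step 1: longer curves.} Let $K=\spr\Gamma(1)$. Let $k$ be the normalized sum of unit eigenvectors for the two extreme eigenvalues of $\Gamma(1)$. Then $\vartheta=P_k\Gamma(1)k$ has length $K/2$. Fix a smooth nondecreasing function $\varphi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\mu\in C_c^\infty(\R^3;[0,1])$ and $\kappa>0$, Lemma \ref{lem-shear} applies to
$$S(z,X)=\Gamma\Big(\varphi\Big(\frac{\cos z-\cos\pi\mu(X)}{\kappa}\Big)\Big).$$
As $\kappa\to0$, this converges to $\Gamma(1)\mathbf 1_{|z|<\pi\mu(X)}$ in $L^2(-\pi,\pi)$, uniformly in $X$. Since $\cR$ is closed, \eqref{stress} gives
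\begin{equation}\label{mu}
\big[\mu\Gamma(1)+\tfrac12\mu(1-\mu)\,\vartheta\otimes\vartheta\big]\in\cR .
\end{equation}
Taking $\mu=s/2$, we obtain an admissible curve with endpoint $\frac12\Gamma(1)+\frac18\vartheta\otimes\vartheta$. The value of $\spr$ there is at least $K^2/32-K/2\ge2K$. By iteration, there are admissible curves with $K$ arbitrarily large.

\emph{Step 2: one direction.} Along a sequence of such curves, $K\to\infty$ and $\vartheta/|\vartheta|$ converges to a unit vector $\theta$. Given $0\le\sigma\in C_c^\infty$, take $\mu=8\sigma/K^2$ in \eqref{mu}. Modulo a scalar multiple of $I$, the term $\mu\Gamma(1)$ is $O(1/K)$. In the limit we get $[\sigma\,\theta\otimes\theta]\in\cR$.

The sign condition can be removed. Given a real $\sigma\in C_c^\infty$, take $M>\|\sigma\|_\infty$, and take $\chi$ as in \eqref{log} with $\chi=1$ on $\supp\sigma$. Then
\begin{equation}\label{sign}
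\sigma+M\chi^2=a^2,\qquad a=\chi\sqrt{\sigma+M}\in C_c^\infty,
\end{equation}
and $[M\chi^2\theta\otimes\theta]$ tends to zero in $BMO^{-1}$ as $\eta\to0$.

\emph{Step 3: all directions.} Choose unit vectors $\theta_1,\dots,\theta_6$, none parallel or orthogonal to $\theta$, such that the matrices $\theta_j\otimes\theta_j$ span the symmetric matrices. Put $\theta_0=\theta$. We claim that for $0\le n\le6$,
$$\Big[\sum_{j=0}^n\sigma_j\,\theta_j\otimes\theta_j\Big]\in\cR\qquad\text{for all }\sigma_0,\dots,\sigma_n\in C_c^\infty .$$
The case $n=0$ is Step 2. Assume the claim for $n-1$, and let $S_0$ be such a sum over $j\le n-1$. Let $k$ be the unit vector along $\theta-(\theta\cdot\theta_n)\theta_n$. Then $\theta\cdot k\ne0$ and $P_k\theta=(\theta\cdot\theta_n)\theta_n\ne0$. By the induction hypothesis, Lemma \ref{lem-shear} applies to $S_0(X)+a(X)\sin z\ \theta\otimes\theta$ for any $a\in C_c^\infty$. It gives
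$$\big[S_0+\tfrac14(\theta\cdot k)^2(\theta\cdot\theta_n)^2a^2\,\theta_n\otimes\theta_n\big]\in\cR .$$
The claim for $n$ follows from \eqref{sign}.

Thus $[S]\in\cR$ for every symmetric $S\in C_c^\infty$. By \eqref{stress}, the same is true for every continuous symmetric $S$ vanishing at infinity. Any element of $\cD$ is an $L^3$ limit of fields $w\in\cD$ with spectrum in an annulus. For such $w$ we have $w=[S]$ with $S=-\Delta^{-1}(\nabla w+\nabla w^T)\in H^\infty$. Hence $\cD\subset\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}(c)]
Take $\Sigma_{ij}=-\phi(X)\sum_l\epsilon_{ijl}B_l(y)$ and $\eps=1/L$. Then $[\Sigma^\eps]=\curl(\phi(x/L)B)$, $\av\Sigma=0$ and $U=e^{-t}\phi(X)B(y)$. By \eqref{reach}, the curve $\Gamma(s)=\frac12s^2\av{B\otimes B}$ is admissible. Apply Proposition \ref{prop-sat}.
\end{proof}

For (a) and (b) we need exact spectral support. Take $\beta_0\in C_c^\infty(-1,1)$ with $0\le\beta_0\le1$ and $\beta_0=1$ on $[-\frac12,\frac12]$. For $\delta\le\frac12$, let
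$$\Pi_\delta f=\beta_0\big((D-1)/\delta\big)(\PP f)_+ .$$
Suppose that $U_0$ is a profile which, as a function of $y$, is divergence-free, has positive helicity, and has frequencies in $\{||k|-1|\le\delta/2\}$. Put
\begin{equation}\label{proj}
g_\eps=\Pi_\delta U_0^\eps,\qquad\Sigma_\eps=-\nabla\Delta^{-1}g_\eps,\qquad\Sigma=-\nabla_y\Delta_y^{-1}U_0 .
\end{equation}
Then $g_\eps=[\Sigma_\eps]$ has positive helicity and spectrum in the shell of width $\delta$, and $\av\Sigma=0$. The symbols of $\Pi_\delta$ and $\nabla\Delta^{-1}\Pi_\delta$ have Lipschitz constants $O(1/\delta)$, and that of $(\curl-1)\Pi_\delta$ has Lipschitz constant $O(1)$. By \eqref{mult}, condition \eqref{close} holds if $\eps/\delta\to0$, and
\begin{equation}\label{defect}
\|\curl g_\eps-g_\eps\|_\infty\le\|\curl_yU_0-U_0\|_\infty+O(\eps).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-2}(a)]
Given $s\in C_c^\infty(\R^3;[0,1])$, use \eqref{proj} with
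$$U_0=\sqrt{320}\,s(X)(\sin y_3,\cos y_3,0),\qquad\delta=\eps^{1/(1+\gamma/2)} .$$
Since $\sqrt{320}<18$, we have $g_\eps\in\cH(18,\delta)$ for small $\eps$. Also $\|g_\eps\|_2\le C_s\eps^{-3/2}\le\delta^{-3/2-\gamma}$ for small $\eps$. Here $U=e^{-t}U_0$, so \eqref{reach} shows that $\Gamma(s)=80s^2(I-e_3\otimes e_3)$ is admissible. Apply Proposition \ref{prop-sat}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-univ}]
Corollary \ref{cor-loc} and \eqref{m} provide global solutions $w$ with $\|w(1)\|_\infty$ as large as we wish. Take a rescaled solution $u$ from $\cC$ such that $u(t_1)$ is close enough to $w(0)$. By Lemma \ref{lem-pert}(ii),(iii), $u$ is global and $\|u(t_1+1)\|_\infty\ge\|w(1)\|_\infty-1$. The quantity $\sup_t\sqrt t\|u(t)\|_\infty$ is scale invariant, so the first assertion follows.

The stably blowing up data form an open, scale invariant set. If it is not empty, it contains $u(t_1)$ for some solution with $u_0\in\cC$. By Lemma \ref{lem-pert}(ii), it then contains $u_0$. The last assertion follows from the definition of universality and Lemma \ref{lem-pert}(iii).
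\end{proof}

\begin{rem}
Lemma \ref{lem-two} also gives global solutions for which $\cN$ is large. Let $B$ be a periodic field with $\curl B=B$, and let $\phi\in C_c^\infty$. If $[\frac12\phi^2\av{B\otimes B}]$ is a global datum, then so is $\curl(\phi(x/L)B)$ for large $L$, by Lemma \ref{lem-pert}(iii). For an ABC flow with two of $a^2,b^2,c^2$ equal and a radial $\phi$, the former datum is axisymmetric without swirl. It is therefore global for every amplitude \cite{La,UY}.
\end{rem}

\section{Instability of the Decaying Beltrami Wave}

For Theorem \ref{thm-2}(b) we show that an exponentially small change of a Beltrami wave, made inside a thin shell, changes its total stress by a large amount. The source of the growth is the instability of the Kolmogorov flow \cite{MS}. The difference between enstrophy and energy, which we use to control the nonlinear terms, is a classical tool for that flow; see \cite{Mar}.

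Consider flows $U=(\partial_2\psi,-\partial_1\psi,\Theta)$ independent of $y_3$. Equation \eqref{NS} says that $\omega=-\Delta\psi$ and $\Theta$ both solve $f_t+U\cdot\nabla f=\Delta f$. Smooth periodic solutions of mean zero are global and depend smoothly on parameters in the data. They decay exponentially, together with all derivatives in space and in the parameters.

Let $A$ be large, let $\delta=e^{-c_1A}$, and put
$$n=(0,1),\qquad p=(\tfrac35,\tfrac45+\delta),\qquad q=p-n,\qquad\Lambda=\mathbb Zn+\mathbb Zp .$$
For $0\le s\le1$, let $U_s$ be the solution with
\begin{equation}\label{seed}
\omega(0)=2A\cos y_2+2s\delta\cos(p\cdot y),\qquad\Theta(0)=2A\cos y_2+2s\delta|p|^{-1}\cos(p\cdot y).
\end{equation}
This datum is a sum of two Beltrami waves with eigenvalues $1$ and $|p|\in(1,1+\delta]$. Set $R_s=\int_0^\infty\av{U_s\otimes U_s}\,dt$.

\begin{prop}\label{prop-inst}
There is an absolute constant $c_1>0$ such that $\spr(R_1-R_0)\gtrsim A$ for all large $A$.
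\end{prop}

\begin{proof}
The constants below are independent of $A$ and $\delta$, for $A$ large and $\delta$ small. The function $\omega$ stays even, so its Fourier coefficients $\omega_k=\omega_{-k}$, $k\in\Lambda\setminus\{0\}$, are real. Put $\zeta=\omega-\psi$. Then $\zeta_k=b_k\omega_k$ with $b_k=1-|k|^{-2}$. Since $U\cdot\nabla\psi=0$,
\begin{equation}\label{modes}
\omega_k'+|k|^2\omega_k=N_k:=\sum_l(k_1l_2-k_2l_1)\,\psi_l\,\zeta_{k-l}.
\end{equation}
Let $E=\av{|\nabla\psi|^2}$, $Z=\av{\omega^2}$ and $Q=Z-E=\sum b_k\omega_k^2$. The energy and enstrophy identities give
\begin{equation}\label{EQ}
E'=-2Z,\qquad Q'+2Q=-2\sum_k|k|^2\zeta_k^2 .
\end{equation}

\emph{Step 1: a formula for the stress.} Integrating \eqref{EQ}, we get
$$\int_0^\infty Z\,dt=\tfrac12E(0),\qquad\int_0^\infty E\,dt=\tfrac12E(0)-\tfrac12Q(0)+\int_0^\infty\sum|k|^2\zeta_k^2\,dt .$$
The difference $\Theta-\omega$ solves the advection-diffusion equation with datum $O(\delta^2)$, and all nonzero frequencies have length at least $\frac12$. Hence $\int\av{\Theta^2}dt=\int Z\,dt+O(A\delta^2)$. The linear form $J(R)=R_{11}+R_{22}-2R_{33}$ satisfies $|J(R)|\le2\spr R$. Since $\zeta=0$ when $s=0$, we obtain
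$$J(R_1-R_0)=\int_0^\infty\sum|k|^2\zeta_k^2\,dt+O(A\delta^2),$$
where from now on $s=1$. By \eqref{modes}, $|\zeta_q'|\lesssim A^2$ at all times. So it suffices to find a time at which $\zeta_q\gtrsim A$. This bound then persists for a time $\gtrsim1/A$, and the integral is $\gtrsim A$.

\emph{Step 2: an invariant cone.} We have $b_n=0$, $b_p\approx\delta$ and $b_q=-\frac32+O(\delta)$. On $\Lambda'=\Lambda\setminus\{0,\pm n,\pm p,\pm q\}$ we have $|k|\ge\frac65$, so $\frac{11}{36}\le b_k<1$. Put
$$a=\omega_n,\quad w=\omega_p,\quad z=\zeta_q,\quad Y=-\zeta_{q-n},\quad\widetilde Q=Q-2b_pw^2=\sum_{\Lambda'}b_k\omega_k^2-\frac{2z^2}{|b_q|} .$$
Fix a small absolute constant $\eta>0$. Let $t_1\le1$ be maximal such that on $(0,t_1)$
\begin{equation}\label{boot}
\widetilde Q<0,\qquad z>0,\qquad w>0,\qquad a>A/4,\qquad z+w<\eta A .
\end{equation}
At $t=0$, the only nonzero $N_k$ are $N_{\pm(p+n)}=-N_{\pm q}=\frac35A\zeta_p(0)>0$. Since $b_q<0$ and $b_q+b_{p+n}<0$, we have $z>0$ and $\widetilde Q<0$ for small $t>0$. Thus $t_1>0$.

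On $(0,t_1)$ we have $a\le2A$, because $Z$ decreases. The condition $\widetilde Q<0$ and evenness give
\begin{equation}\label{cone}
\sum_{\Lambda'}\omega_k^2\lesssim z^2,\qquad|\zeta_k|\le|b_q|^{-1/2}z\le\tfrac56z\quad(k\in\Lambda').
\end{equation}
We claim that
\begin{equation}\label{Nk}
N_k=\tfrac35a\,(\zeta_{k-n}-\zeta_{k+n})+O(\eta Az)\qquad\text{for }k=p,\ q,\ q-n .
\end{equation}
The main term comes from $l=\pm n$ in \eqref{modes}. The other terms with $k-l\ne\pm p$ sum to $O((z+w)z)$, by the Cauchy-Schwarz inequality and \eqref{cone}. If $k-l=\pm p$ and $l\neq\pm n$, then either $l$ is parallel to $k$ and the term vanishes, or $l\in\Lambda'$ and the term is $O(zw)$. This proves \eqref{Nk}.

The frequencies $p+n$, $q-n$ and $q-2n$ lie in $\Lambda'$. For $\eta$ small and $A$ large, \eqref{cone} and \eqref{Nk} therefore give
\begin{equation}\label{ode}
cAz\le N_p\le CAz,\qquad Y'\ge cAz,\qquad z'\ge cA\,b_pw-Az .
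\end{equation}
In the last inequality we used $Y\ge0$, which follows from the second one and $Y(0)=0$.

We now show that the first four conditions in \eqref{boot} still hold at $t_1$. By \eqref{modes} and \eqref{EQ},
$$\widetilde Q'+2\widetilde Q=-2\sum_{k\ne\pm p}|k|^2\zeta_k^2-4b_pwN_p\le0 .$$
So $\widetilde Q(t_1)<0$, and hence $z(t_1)>0$. Next, $w'\ge-2w$ gives $w\ge e^{-2}\delta$. Finally, \eqref{EQ} gives $(e^{2t}E)'=-2e^{2t}Q\ge-2Q(0)$. Hence $E\ge e^{-2}(2A^2-1)$, while $E\le2a^2+C\eta^2A^2$. It follows that $a\ge A/3$. Consequently, either $t_1=1$, or $z+w=\eta A$ at $t_1$.

\emph{Step 3: growth.} Suppose that $t_1=1$. Since $b_pw\gtrsim\delta^2$, \eqref{ode} gives $z\gtrsim\delta^2$ for $t\ge1/A$, and then $Y(2/A)\gtrsim\delta^2$. Since $Y\le z$, we also have $Y'\ge cAY$. Thus
$$\eta A\ge Y(1)\gtrsim\delta^2e^{cA}.$$
With $c_1=c/4$, this is false for large $A$. Hence $z+w=\eta A$ at $t_1$. By \eqref{ode}, $w'\le N_p\le CY'$, so $w\le\delta+CY\le\delta+Cz$. Therefore $z(t_1)\gtrsim A$, as required.
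\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}(b)]
Fix $A$ so large that $\spr(R_1-R_0)\ge80$. Let $B=U_0(0)$ be the Beltrami wave given by \eqref{seed} with $s=0$. Given $s\in C_c^\infty(\R^3;[0,1])$, take $\chi$ as in \eqref{log}, with $\chi=1$ on $\supp s$ and $A^2\eta\le\delta$. Consider the profile
$$\chi(X)B(y)+s(X)\big(U_1(0,y)-B(y)\big).$$
Its periodic evolution is $U_{s(X)}$ where $\chi=1$, and $e^{-t}\chi B$ where $s=0$. So Lemma \ref{lem-two} applies, with
$$R=\chi^2R_0+\Gamma\circ s,\qquad\Gamma(s)=R_s-R_0 .$$
The curve $\Gamma$ is smooth.

Define $g_\eps$ from this profile by \eqref{proj}, with shell width $2\delta$. For small $\eps$ we have $g_\eps=\chi(\eps x)B+O(\delta)$ in $L^\infty$. By \eqref{defect}, \eqref{stress} and \eqref{f},
$$g_\eps\in\cH(3A,2\delta),\qquad\cN(g_\eps)\lesssim A^2\eta+A\delta\lesssim A\delta .$$
Let $c_0=c_1/6$. For large $A$, these data belong to the class in (b) with $3A$ in place of $A$. By \eqref{reach}, $[\chi^2R_0+\Gamma\circ s]$ lies in the set $\cR$ of that class. Letting $\eta\to0$ shows that $\Gamma$ is admissible. Proposition \ref{prop-sat} completes the proof.
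\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} S. Agmon and L. H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, J. Analyse Math. 30 (1976).
\bibitem{AS} A. Agrachev and A. Sarychev, Navier-Stokes equations: controllability by means of low modes forcing, J. Math. Fluid Mech. 7 (2005).
\bibitem{ADT} P. Auscher, S. Dubois and P. Tchamitchian, On the stability of global solutions to Navier-Stokes equations in the space, J. Math. Pures Appl. 83 (2004).
\bibitem{BP} J. Bourgain and N. Pavlovi\'c, Ill-posedness of the Navier-Stokes equations in a critical space in 3D, J. Funct. Anal. 255 (2008).
\bibitem{CG} J.-Y. Chemin and I. Gallagher, Wellposedness and stability results for the Navier-Stokes equations in $\R^3$, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
\bibitem{CH} A. Cheskidov and H. Hou, Global existence of smooth solutions to the Navier-Stokes equations for initial data with infinite energy, arXiv:2610.18797.
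\bibitem{CL} G. Ciampa and R. Luc\`a, Localization of Beltrami fields: global smooth solutions and vortex reconnection for the Navier-Stokes equations, arXiv:2311.01369.
\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, Jr., Dissipative continuous Euler flows, Invent. Math. 193 (2013).
\bibitem{DZ} Y. Du and Y. Zhou, Global solution for the incompressible Navier-Stokes equations with a class of large data in $BMO^{-1}(\R^3)$, arXiv:1711.02286.
\bibitem{Fef} C. Fefferman, Existence and smoothness of the Navier-Stokes equation, in The Millennium Prize Problems, Clay Math. Inst., 2006.
\bibitem{KT} H. Koch and D. Tataru, Well-posedness for the Navier-Stokes equations, Adv. Math. 157 (2001).
\bibitem{La} O. A. Ladyzhenskaya, Unique global solvability of the three-dimensional Cauchy problem for the Navier-Stokes equations in the presence of axial symmetry, Zap. Nauchn. Sem. LOMI 7 (1968).
\bibitem{LLZ} Z. Lei, F.-H. Lin and Y. Zhou, Structure of helicity and global solutions of incompressible Navier-Stokes equation, Arch. Ration. Mech. Anal. 218 (2015); arXiv:1505.00142.
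\bibitem{LR} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing, arXiv:2611.41379.
\bibitem{Lem} P. G. Lemari\'e-Rieusset, Recent Developments in the Navier-Stokes Problem, Chapman \& Hall/CRC, 2002.
\bibitem{LP} R. Luc\`a and C. Pe\~na, On the topology of the magnetic lines of large solutions to the Magnetohydrodynamic equations in $\R^3$, arXiv:2505.09340.
\bibitem{Mar} C. Marchioro, An example of absence of turbulence for any Reynolds number, Comm. Math. Phys. 105 (1986).
\bibitem{MS} L. D. Meshalkin and Ya. G. Sinai, Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid, J. Appl. Math. Mech. 25 (1961).
\bibitem{Pal} S. Palasek, Arbitrary norm growth in the 3D Navier-Stokes equations, arXiv:2509.18595.
\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, Axially symmetric flows of ideal and viscous fluids filling the whole space, J. Appl. Math. Mech. 32 (1968).
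\end{thebibliography}

\end{document}
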